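\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,tikz}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\E}{E}
\newcommand{\Xh}{\hat{X}}
\newcommand{\xh}{\hat{x}}
\newcommand{\RSI}{R_{\rm SI\text{-}Enc}}
\newcommand{\Rcl}{R_{\rm cl}}

\begin{document}
\title{On Scrambling Source Codes with Common Side Information:\\
A Short Proof of the Chia--Kittichokechai Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit lossy source coding over a public link when the encoder and the
decoder share side information (S.I.) and an eavesdropper has S.I. of its own.
Chia and Kittichokechai found the rate-distortion-information leakage rate
(R.D.I.) region under two hypotheses: the eavesdropper's S.I. is degraded, and
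Wyner--Ziv coding suffers no rate loss. We give a short proof of their theorem
that does not need the second hypothesis. Starting from any source code, we add
a random function of the shared S.I. to its message, and bound the leakage with
one application of Jensen's inequality. The only coding theorem required is the
classical conditional rate-distortion theorem. The same argument gives the
R.D.I. region, with neither hypothesis, when the decoder also sees the
eavesdropper's S.I.
\end{abstract}

\section{Introduction}
Consider the system in Figure~\ref{fig}. An encoder observes a source $X^n$ and
S.I. $Y^n$, and sends a message $M$ to a decoder that also knows $Y^n$. An
eavesdropper holding $Z^n$ reads the message. We ask which combinations of
rate, distortion and leakage rate $I(X^n;M,Z^n)/n$ can be attained.

For lossless coding, it was observed in~\cite{PR,GEP} that giving $Y^n$ to the
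encoder can reduce the leakage. The lossy problem with an uninformed encoder
was solved in~\cite{VP}, and versions with an additional independent key were
studied in~\cite{GSOS,GSBP}. The work closest to ours is that of Chia and
Kittichokechai~\cite{CK}. Their main result~\cite[Proposition~3]{CK} gives the
R.D.I. region when (i) $X-Y-Z$ is a Markov chain, and (ii) the Wyner--Ziv and
conditional rate-distortion functions coincide. Their key generation method is
also used in~\cite{KCOSW}, for logarithmic loss and Gaussian models. We are not
aware of a later simplification of their proof.

The scheme in~\cite{CK} bins $Y^n$ to form a key and adds the key to part of a
Wyner--Ziv bin index. Its leakage is evaluated through a list size lemma and a
series of entropy estimates for the random codebook. In that analysis the key
must stay secret given the source codeword $V^n$, so its rate is limited to
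$H(Y|V,X,Z)$. Hypothesis (ii) supplies an optimal $V$ for which this equals
$H(Y|X,Z)$.

We keep the idea of adding a bin index of $Y^n$, but we add it to the whole
message and never ask whether the key is secret. For fixed $(x^n,z^n)$, the
\emph{transmitted sum} is itself a random binning of $y^n$, however the message
depends on $y^n$. Its conditional entropy can therefore be bounded directly,
without looking inside the source code.

The calculation that does this is the collision argument for privacy
amplification of Bennett, Brassard, Cr\'epeau and Maurer~\cite{BBCM}, as refined
by Hayashi~\cite{Hay}; we prove the version we need in full. Related ideas occur
in cryptography, where a cipher is viewed as a randomness extractor
in~\cite{DS}, and hashed keys are used to pad key-dependent messages
in~\cite{BRS,HU}. Our contribution is to observe that this calculation, applied
to the transmitted sum, replaces the whole secrecy analysis behind the theorem.

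Section~\ref{s:def} fixes the definitions. The results are arranged as follows.
\begin{itemize}
\item Section~\ref{s:open} contains the complete proof
of~\cite[Proposition~3]{CK}, without hypothesis (ii).
\item Section~\ref{s:closed} treats a decoder that also knows $Z^n$. We obtain
the R.D.I. region for every source and distortion measure, which
extends~\cite[Proposition~6]{CK}.
\item Section~\ref{s:two} shows that the method also recovers the general
inner bound of~\cite[Proposition~2]{CK}. The earlier sections do not depend on
it.
\end{itemize}
The rate-limited helper model, a separate setting studied in~\cite{CK}, is not
treated here.

\begin{figure}
\centering
\begin{tikzpicture}[box/.style={draw,minimum width=1.6cm,minimum height=.7cm}]
\node[box] (e) at (0,0) {Enc.};
\node[box] (d) at (6,0) {Dec.};
\node[box] (v) at (3,-1.7) {Eaves.};
\node (x) at (-2,0) {$X^n$};  \node (o) at (8,0) {$\Xh^n$};
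\node (y) at (3,1.1) {$Y^n$}; \node (z) at (6,-1.7) {$Z^n$};
\draw[->] (x)--(e); \draw[->] (e)--node[above]{$M$}(d); \draw[->] (d)--(o);
\draw[->] (y)-|(e); \draw[->] (y)-|(d); \draw[->] (3,0)--(v);
\draw[->] (z)--(v); \draw (z)--(6,-1.15)--(6.3,-.8); \draw[->] (6,-.75)--(d);
\end{tikzpicture}
\caption{The system. Closing the switch gives $Z^n$ to the decoder.}
\label{fig}
\end{figure}

\section{Definitions}\label{s:def}
The triples $(X_i,Y_i,Z_i)$ are i.i.d. according to a pmf $p(x,y,z)$ on finite
alphabets. The reconstruction alphabet $\hat{\mathcal X}$ is any set, and
$d:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$ is the distortion measure.
Logarithms are to base 2, $[a]^+=\max\{a,0\}$, and $\inf\emptyset=\infty$.

\subsection{Codes and the R.D.I. region}
An $(n,2^{nR})$ code has two parts:
\begin{itemize}
\item a possibly stochastic encoder, which maps $(X^n,Y^n)$ to a message $M$
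in a set of size at most $2^{nR}$;
\item a decoder, which computes $\Xh^n$ from $(M,Y^n)$ if the switch is opened,
and from $(M,Y^n,Z^n)$ if it is closed.
\end{itemize}
Its distortion and leakage rate are
\[
D_n=\frac1n\sum_{i=1}^n\E d(X_i,\Xh_i),\qquad \Delta_n=\frac1n I(X^n;M,Z^n).
\]
We call $(R,D,\Delta)$ \emph{achievable} if some sequence of $(n,2^{nR})$ codes
has $\limsup D_n\le D$ and $\limsup\Delta_n\le\Delta$. The achievable triples
and their limits form the \emph{R.D.I. region}. Our bounds are expressed through
the nondecreasing, 1-Lipschitz function
\[
\phi(r):=I(X;Z)+[\,r-H(Y|X,Z)\,]^+ .
\]

\subsection{Source coding without an eavesdropper}
The conditional rate-distortion function is
\[
\RSI(D):=\inf I(X;\Xh|Y),
\]
where the infimum is over finitely supported $p(\xh|x,y)$ with
$\E d(X,\Xh)\le D$. We quote the direct parts of two textbook theorems, neither
of which involves secrecy. Section~\ref{s:open} uses only the first.

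\begin{fact}[Conditional rate-distortion theorem {\cite[Section~11.1]{EGK}}]
\label{f:crd}
Let $p(\xh|x,y)$ be finitely supported and $r>I(X;\Xh|Y)$. With the switch
opened, there are $(n,2^{nr})$ codes with $\limsup D_n\le\E d(X,\Xh)$.
\end{fact}

\begin{fact}[Wyner--Ziv theorem {\cite{WZ}, \cite[Section~11.3]{EGK}}]
\label{f:wz}
Let $V-A-B$ be a Markov chain on finite alphabets, $g(v,b)$ a reconstruction
function, and $\rho$ a finite-valued distortion measure for $A$. Let
$r>I(A;V|B)$. For i.i.d. $(A^n,B^n)$, there are rate $r$ codes whose encoder
sees $A^n$, whose decoder has S.I. $B^n$, and whose expected distortion is
asymptotically at most $\E\rho(A,g(V,B))$.
\end{fact}

\section{Common S.I. with switch opened}\label{s:open}

\subsection{General outer and inner bounds}
The two bounds below hold at every block length, for every $p(x,y,z)$, and for
either position of the switch.

\begin{proposition}\label{p:out}
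For an $(n,2^{nR})$ code, let $\Gamma:=\frac1nI(X^n;M|Y^n,Z^n)$. Then
$R\ge\Gamma$ and $\Delta_n\ge\phi(\Gamma)$.
\end{proposition}
\begin{IEEEproof}
First, $nR\ge H(M)\ge n\Gamma$. Next, $n\Delta_n=nI(X;Z)+I(X^n;M|Z^n)$. The last
term is nonnegative, and
\begin{align*}
I(X^n;M|Z^n)&=I(X^n,Y^n;M|Z^n)-I(Y^n;M|X^n,Z^n)\\
&\ge n\Gamma-nH(Y|X,Z).
\end{align*}
\end{IEEEproof}

This computation appears in~\cite[Appendices~D and~I]{CK}, where it is used for
the closed switch and for block logarithmic loss. We will see that it also
suffices for the main theorem, so the outer bound with two auxiliary random
variables in~\cite[Proposition~1]{CK} can be bypassed. The next proposition is
the matching statement on the achievability side.

\begin{proposition}\label{p:in}
Every $(n,2^{nR})$ code can be converted into an $(n,2^{nR})$ code with the same
reconstruction $\Xh^n$ and with
\[
\Delta_n\le\phi(R)+\frac{\sigma}{\sqrt n}+\frac1n,
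\]
where $\sigma^2<\infty$ is the variance of $\log p(Y|X,Z)$.
\end{proposition}

The proof uses the following lemma. Note that it places no restriction on how
the message $J$ depends on the key material $T$.

\begin{lemma}\label{l:pad}
Let $(S,T,J)$ be jointly distributed on finite sets, with $J$ taking values in
the integers modulo $m$. There is a function $k:\mathcal T\to\mathbb Z_m$ such
that
\[
I\big(S;\,J+k(T)\big)\le\E\log\big(1+m\,p(T|S)\big).
\]
\end{lemma}
\begin{IEEEproof}
For a fixed function $k$, let $q_k(\cdot|s)$ be the pmf of $J+k(T)$ given $S=s$.
Then
\begin{equation}\label{e:one}
I\big(S;J+k(T)\big)\le\log m-H\big(J+k(T)\,|\,S\big)
=\sum_{s,t,j}p(s,t,j)\log\big(m\,q_k(j+k(t)|s)\big),
\end{equation}
where the sum is over triples of positive probability, and
\[
q_k(j+k(t)|s)=\sum_{t',j'}p(t',j'|s)\,\mathbf 1\{k(t')-k(t)=j-j'\}.
\]
Now draw the values of $k$ independently and uniformly from $\mathbb Z_m$. The
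terms with $t'=t$ add up to at most $p(t|s)$. In every other term the indicator
has mean $1/m$. Hence
\[
\E_k\big[m\,q_k(j+k(t)|s)\big]\le 1+m\,p(t|s).
\]
By Jensen's inequality, the right side of~\eqref{e:one} has mean at most
$\E\log(1+m\,p(T|S))$. Some $k$ does no worse than the mean.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p:in}]
Regard the message of the given code as an element $J$ of $\mathbb Z_m$, with
$m\le2^{nR}$. Take $k$ from Lemma~\ref{l:pad} with $S=(X^n,Z^n)$ and $T=Y^n$,
and send
\[
M=J+k(Y^n).
\]
The function $k$ is fixed and public. The decoder subtracts $k(Y^n)$ and
proceeds as before, so $\Xh^n$ is unchanged.

The sum $G=-\sum_{i=1}^n\log p(Y_i|X_i,Z_i)$ has mean $nH(Y|X,Z)$ and variance
$n\sigma^2$. Therefore
\begin{align*}
I(X^n;M|Z^n)&\le I(X^n,Z^n;M)\\
&\stackrel{(a)}{\le}\E\log\big(1+2^{nR-G}\big)\\
&\stackrel{(b)}{\le}1+[nR-\E G]^++\E|G-\E G|\\
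&\stackrel{(c)}{\le}1+n[R-H(Y|X,Z)]^++\sigma\sqrt n .
\end{align*}
Here $(a)$ is Lemma~\ref{l:pad}; $(b)$ uses
$\log(1+2^{a+b})\le1+[a]^++|b|$; and $(c)$ is the Cauchy--Schwarz inequality.
Add $nI(X;Z)$ and divide by $n$.
\end{IEEEproof}

\subsection{R.D.I. region}
\begin{proposition}\label{p:main}
Let the switch be opened and let $X-Y-Z$. The R.D.I. region is the closure of
the set of triples satisfying
\begin{equation}\label{e:region}
\begin{aligned}
R&\ge\RSI(D),\\
\Delta&\ge\max\{I(X;Z),\ I(X;Z)+\RSI(D)-H(Y|X,Z)\}.
\end{aligned}
\end{equation}
\end{proposition}

If $\hat{\mathcal X}$ is finite, the test channels $p(\xh|x,y)$ form a compact
set. The infimum defining $\RSI$ is then a minimum for every feasible $D$, and
the set~\eqref{e:region} is already closed.

\begin{IEEEproof}
The second line of~\eqref{e:region} says $\Delta\ge\phi(\RSI(D))$.

For the converse, take any $(n,2^{nR})$ code, and let $Q$ be uniform on $[1:n]$
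and independent of everything else. Then
\begin{align*}
\Gamma&\stackrel{(a)}{=}H(X|Y)-\frac1nH(X^n|M,Y^n,Z^n)\\
&\stackrel{(b)}{\ge}H(X|Y)-\frac1n\sum_{i=1}^nH(X_i|\Xh_i,Y_i)\\
&\ge I(X_Q;\Xh_Q|Y_Q)\\
&\stackrel{(c)}{\ge}\RSI(D_n).
\end{align*}
Step $(a)$ uses $X-Y-Z$; $(b)$ holds because $\Xh_i$ is determined by $(M,Y^n)$;
and $(c)$ holds because $(X_Q,Y_Q)\sim p(x,y)$, $\Xh_Q$ takes finitely many
values, and $\E d(X_Q,\Xh_Q)=D_n$. By Proposition~\ref{p:out}, the triple
$(R,D_n,\Delta_n)$ satisfies~\eqref{e:region}. Since $\RSI$ is nonincreasing, if
$(R,D,\Delta)$ is achievable then $(R,D+\delta,\Delta+\delta)$
satisfies~\eqref{e:region} for every $\delta>0$.

For achievability, let $(R,D,\Delta)$ satisfy~\eqref{e:region}, fix $\delta>0$,
and put $r=\RSI(D)+\delta$. Fact~\ref{f:crd} gives $(n,2^{nr})$ codes with
$\limsup D_n\le D$. Proposition~\ref{p:in} converts them into codes that also
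have $\limsup\Delta_n\le\phi(r)\le\Delta+\delta$. Thus
$(R+\delta,D,\Delta+\delta)$ is achievable for every $\delta>0$.
\end{IEEEproof}

\begin{remark}
In~\cite{CK}, hypothesis (ii) is explained as easing a conflict between using
$Y^n$ for compression and using it for a key. Proposition~\ref{p:main} shows
that there is no such conflict when $X-Y-Z$. After scrambling, any sequence of
codes with optimal rate also has optimal leakage.
\end{remark}

\begin{remark}
Logarithmic loss, $d(x,\xh)=\log(1/\xh(x))$, fits our definitions when
$\hat{\mathcal X}$ is the set of strictly positive pmfs on $\mathcal X$.
Allowing zeros changes neither the R.D.I. region nor the closure
of~\eqref{e:region}. Indeed, mixing each output with the uniform pmf, with
weight $\eta$, raises the loss by at most $-\log(1-\eta)$ and increases none of
the rates or mutual informations involved.
\end{remark}

\subsection{Example}
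The erasure and logarithmic loss regions in~\cite[Corollaries~1 and~2]{CK} are
instances of Proposition~\ref{p:main}. The following source violates hypothesis
(ii), since its Wyner--Ziv rate exceeds $\RSI(D)$ for $0<D<\alpha$~\cite{WZ}.
Write $H_2$ for the binary entropy function and
$\alpha*\beta=\alpha(1-\beta)+\beta(1-\alpha)$.

\begin{corollary}
Let $X$ be a uniform bit, $Y=X\oplus N_1$ and $Z=Y\oplus N_2$, where $X$,
$N_1\sim\mathrm{Bern}(\alpha)$ and $N_2\sim\mathrm{Bern}(\beta)$ are independent
and $0<\alpha<1/2$. Under Hamming distortion and for $0\le D\le\alpha$, the
R.D.I. region is
\begin{align*}
R&\ge H_2(\alpha)-H_2(D),\\
\Delta&\ge\max\{1-H_2(\alpha*\beta),\ 1-H_2(\beta)-H_2(D)\}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Given $Y$, describing $X$ is the same as describing $N_1$, which is independent
of $Y$. So $\RSI(D)=H_2(\alpha)-H_2(D)$. Also $I(X;Z)=1-H_2(\alpha*\beta)$ and
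$H(Y|X,Z)=H_2(\alpha)+H_2(\beta)-H_2(\alpha*\beta)$. Substitute these
in~\eqref{e:region}.
\end{IEEEproof}

\section{Common S.I. with switch closed}\label{s:closed}
When the decoder knows $Z^n$, only the underlying source code changes. Define
\[
\Rcl(D):=\inf I(X;V|Y,Z),
\]
where the infimum is over finitely supported $p(v|x,y)$, with $V-(X,Y)-Z$, and
over functions $\xh(v,y,z)$ with $\E d(X,\xh(V,Y,Z))\le D$.

\begin{proposition}\label{p:closed}
Let the switch be closed. For every $p(x,y,z)$, the R.D.I. region is the closure
of the set of triples satisfying
\begin{align*}
R&\ge\Rcl(D),\\
\Delta&\ge\max\{I(X;Z),\ I(X;Z)+\Rcl(D)-H(Y|X,Z)\}.
\end{align*}
\end{proposition}
\begin{IEEEproof}
For the converse, let $V_i=(M,(Y_j,Z_j)_{j\ne i})$ and $V=(V_Q,Q)$, with $Q$ as
before. Given $(X_i,Y_i)$, the symbol $Z_i$ is independent of $V_i$, so
$V-(X_Q,Y_Q)-Z_Q$. Moreover, $\Xh_Q$ is a function of $(V,Y_Q,Z_Q)$. Hence
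\[
\Gamma\ge H(X|Y,Z)-\frac1n\sum_{i=1}^nH(X_i|V_i,Y_i,Z_i)
=I(X_Q;V|Y_Q,Z_Q)\ge\Rcl(D_n),
\]
and Proposition~\ref{p:out} finishes the converse as in
Proposition~\ref{p:main}.

For achievability, use Fact~\ref{f:wz} with $A=(X,Y)$, $B=(Y,Z)$ and
$\rho((x,y),\xh)=d(x,\xh)$. Since $I(A;V|B)=I(X;V|Y,Z)$, this gives codes of any
rate $r>\Rcl(D)$ with $\limsup D_n\le D$. Proposition~\ref{p:in} adds the
guarantee $\limsup\Delta_n\le\phi(r)$. Let $r\downarrow\Rcl(D)$.
\end{IEEEproof}

\begin{remark}
The converse here is~\cite[Proposition~5]{CK}, which is therefore always tight.
To recover~\cite[Proposition~6]{CK}, compare $\Rcl$ with the two rate-distortion
functions for S.I. $(Y,Z)$. By data processing, it is at least the conditional
one. By restricting to test channels $p(v|x)$, it is at most the Wyner--Ziv one.
The hypothesis in~\cite{CK} is that those two agree, and then both equal $\Rcl$.
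\end{remark}

\section{An inner bound with two layers}\label{s:two}
With the switch opened and no Markov condition, the scheme of~\cite{CK} sends a
first description $U$ unprotected and scrambles a second description $V$.
Lemma~\ref{l:pad} handles this case as well.

\begin{proposition}\label{p:two}
Let the switch be opened. Fix a finitely supported pmf $p(x,y,z)p(u,v|x,y)$ and
a function $\xh(u,v,y)$ with $\E d(X,\xh(U,V,Y))\le D$. Then $(R,D,\Delta)$ lies
in the R.D.I. region whenever
\begin{align*}
R&\ge I(X;U,V|Y),\\
\Delta&\ge I(X;Z,U)+[\,I(X;V|U,Y)-H(Y|U,X,Z)\,]^+ .
\end{align*}
\end{proposition}

The proof is in the Appendix. The idea is to hand the first codeword to the
eavesdropper and include it in the variable $S$ of Lemma~\ref{l:pad}. The bound
of~\cite[Proposition~2]{CK} has $H(Y|U,V,X,Z)$ in place of $H(Y|U,X,Z)$, so it
follows from Proposition~\ref{p:two}.

\section{Conclusion}
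Adding a suitable function of the common S.I. to the message of any rate $R$
source code brings its leakage rate to at most $\phi(R)+o(1)$, at no cost in
rate or distortion. This gives a short proof of the R.D.I. regions of~\cite{CK}
for uncoded S.I., and removes their assumption that Wyner--Ziv coding has no
rate loss. With the switch opened and no Markov condition, we have given an
inner bound but do not claim that it is tight.

\begin{thebibliography}{99}
\bibitem{PR} V.~Prabhakaran and K.~Ramchandran, ``On secure distributed source
coding,'' in \emph{Proc. IEEE Information Theory Workshop}, 2007.
\bibitem{GEP} D.~G\"und\"uz, E.~Erkip, and H.~V. Poor, ``Secure lossless
compression with side information,'' in \emph{Proc. IEEE Information Theory
Workshop}, 2008, arXiv:0803.1195.
\bibitem{VP} J.~Villard and P.~Piantanida, ``Secure lossy source coding with
side information at the decoders,'' arXiv:1009.3891, 2010.
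\bibitem{GSOS} H.~Ghourchian, P.~A. Stavrou, T.~J. Oechtering, and M.~Skoglund,
``Secure source coding with side-information at decoder and shared key at
encoder and decoder,'' arXiv:2109.01613, 2021.
\bibitem{GSBP} O.~G\"unl\"u, R.~F. Schaefer, H.~Boche, and H.~V. Poor, ``Private
key and decoder side information for secure and private source coding,''
\emph{Entropy}, vol.~24, art.~1716, 2022.
\bibitem{CK} Y.-K. Chia and K.~Kittichokechai, ``On secure source coding with
side information at the encoder,'' arXiv:1307.0974, 2013.
\bibitem{KCOSW} K.~Kittichokechai, Y.-K. Chia, T.~J. Oechtering, M.~Skoglund,
and T.~Weissman, ``Secure source coding with a public helper,''
arXiv:1307.1397, 2013.
\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer,
``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41,
no.~6, 1995.
\bibitem{Hay} M.~Hayashi, ``Exponential decreasing rate of leaked information in
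universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, no.~6, 2011, arXiv:0904.0308.
\bibitem{DS} Y.~Dodis and A.~Smith, ``Entropic security and the encryption of
high entropy messages,'' in \emph{Proc. Theory of Cryptography Conference},
2005.
\bibitem{BRS} J.~Black, P.~Rogaway, and T.~Shrimpton, ``Encryption-scheme
security in the presence of key-dependent messages,'' in \emph{Proc. Selected
Areas in Cryptography}, 2002.
\bibitem{HU} D.~Hofheinz and D.~Unruh, ``Towards key-dependent message security
in the standard model,'' in \emph{Proc. EUROCRYPT}, 2008.
\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.
\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source
coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory},
vol.~22, no.~1, 1976.
\end{thebibliography}

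\appendices
\section{Proof of Proposition~\ref{p:two}}
Fix $\delta>0$ and set
\[
r=I(U;X,Y)+\delta,\qquad R_0=I(X;U|Y)+2\delta,\qquad R_1=I(X;V|U,Y)+\delta .
\]
Typicality is as in~\cite[Chapter~2]{EGK}, with tolerances that increase from
step to step and are all sufficiently small given $\delta$. ``With high
probability'' means with probability tending to one as $n\to\infty$.

\subsection*{The source code}
Draw $2^{nr}$ codewords $u^n(l)$ i.i.d. from $p(u)$, and give each index $l$ a
uniformly random bin $b(l)\in[1:2^{nR_0}]$. For each pair $(l,y^n)$, draw
$2^{nR_1}$ codewords $v^n(j|l,y^n)$ from $\prod_ip(v_i|u_i(l),y_i)$. The encoder
takes the first $L$ for which $u^n(L)$ is jointly typical with $(X^n,Y^n)$. It
then takes the first $J$ for which $v^n(J|L,Y^n)$ is jointly typical with
$(u^n(L),X^n,Y^n)$. A failed search returns the first index.

Both searches succeed with high probability by the covering
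lemma~\cite[Chapter~3]{EGK}, since $r>I(U;X,Y)$ and $R_1>I(X;V|U,Y)$. The first
layer is a Wyner--Ziv code with $r-R_0<I(U;Y)$, so $L$ can be recovered from
$(b(L),Y^n)$ with high probability~\cite[Section~11.3]{EGK}. By the conditional
typicality lemma~\cite[Chapter~2]{EGK}, $Z^n$ is jointly typical with the other
four sequences with high probability.

Fix a sequence of codebooks with all these properties. Now $L$ and $J$ are
functions of $(X^n,Y^n)$. A decoder that knows $(b(L),J,Y^n)$ applies $\xh$
symbol by symbol and attains $\limsup D_n\le D+\delta$.

\subsection*{Scrambling and information leakage rate}
Take $k$ from Lemma~\ref{l:pad} with $S=(X^n,Z^n,L)$ and $T=Y^n$. Send
$M=(b(L),\,J+k(Y^n))$, which has rate $I(X;U,V|Y)+3\delta$. The decoder recovers
$J$ by subtraction, and
\begin{align}
n\Delta_n&\le I(X^n;Z^n,L)+I\big(S;J+k(Y^n)\big)\nonumber\\
&\le I(X^n;Z^n,L)+\E\log\big(1+2^{nR_1}p(Y^n|S)\big).\label{e:two}
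\end{align}
Both terms are bounded using the following identity, which holds because
$U-(X,Y)-Z$:
\begin{equation}\label{e:id}
H(X,Y,Z)=I(U;X,Y)+H(Z|U)+H(X|Z,U)+H(Y|U,X,Z).
\end{equation}

For the first term, $L$ is a function of $(X^n,Y^n)$, so
\[
nH(X,Y,Z)=H(L)+H(Z^n|L)+H(X^n|Z^n,L)+H(Y^n|S).
\]
Here $H(L)\le n(I(U;X,Y)+\delta)$. With high probability, $Z^n$ lies in a
conditionally typical set that is determined by $L$ and has size at most
$2^{n(H(Z|U)+\delta)}$. Conditioning on whether this happens gives
$H(Z^n|L)\le n(H(Z|U)+\delta)+o(n)$. In the same way,
$H(Y^n|S)\le n(H(Y|U,X,Z)+\delta)+o(n)$. Comparing with~\eqref{e:id} yields
$H(X^n|Z^n,L)\ge n(H(X|Z,U)-3\delta)-o(n)$, that is,
\[
I(X^n;Z^n,L)\le n\big(I(X;Z,U)+3\delta\big)+o(n).
\]

For the second term, put $a=I(U;X,Y)+H(X,Z|U)$. With high probability, $S$ lies
in the set of $(x^n,z^n,l)$ for which $(x^n,z^n,u^n(l))$ is typical. This set
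has at most $2^{n(a+2\delta)}$ elements, so those with
$p(s)<2^{-n(a+3\delta)}$ have total probability at most $2^{-n\delta}$. Also,
$p(X^n,Y^n,Z^n)\le2^{-n(H(X,Y,Z)-\delta)}$ with high probability. Hence,
by~\eqref{e:id},
\[
p(Y^n|S)=\frac{p(X^n,Y^n,Z^n)}{p(S)}\le2^{-n(H(Y|U,X,Z)-4\delta)}
\]
with high probability. The logarithm in~\eqref{e:two} never exceeds $1+nR_1$, so
its expectation is at most $n[R_1-H(Y|U,X,Z)+4\delta]^++o(n)$.

Substituting both bounds in~\eqref{e:two},
\[
\limsup_{n\to\infty}\Delta_n\le
I(X;Z,U)+[\,I(X;V|U,Y)-H(Y|U,X,Z)\,]^++8\delta .
\]
Since $\delta>0$ was arbitrary and the R.D.I. region is closed, the proposition
follows.

\end{document}
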